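# The twisted Floer homology of periodic mapping tori from one Heegaard diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fink's computation, over $\mathbb Z$, of the totally twisted Heegaard Floer homology of the mapping torus of a periodic surface diffeomorphism. Winding a longitude up and back down gives a Heegaard diagram whose Floer complex is already the required mapping cone. No surgery exact triangle and no truncation argument is needed.

## 1. The theorem

Fix $g\ge0$ and coprime pairs $(p_\ell,q_\ell)$, $1\le \ell\le n$, with $p_\ell\ge2$ and $q_0=\sum q_\ell/p_\ell\in\mathbb Z$. Put $d=\operatorname{lcm}(p_\ell)$. Let $\mathcal B\subset\#^2S^1\times S^2$ be the Borromean knot. Let $O_\ell$ be one component of the Hopf link after $p_\ell/q_\ell$ surgery on the other. Let
$$K=(\#^g\mathcal B)\,\#\,O_1\#\cdots\#O_n\subset Y,$$
with exterior $X$, meridian $\mu$ and $q_0$-framed longitude $\lambda$. Let $Y_0$ be the result of $\lambda$-surgery.

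These $Y_0$ are exactly the mapping tori of orientation-preserving periodic diffeomorphisms of closed oriented surfaces. They are Seifert fibered with regular fiber $\mu$. Let $S$ be a fiber surface with monodromy of order $d$. Its genus satisfies $2g_S-2=d\bigl(2g-2+\sum(1-1/p_\ell)\bigr)$. We have
$$H^1(Y_0)\cong H_2(Y_0)=\Gamma\oplus\mathbb ZS,\qquad \Gamma=H_2(X)=H_2(Y)\cong\mathbb Z^{2g}.$$
Write $R=\mathbb Z[\Gamma]$ and $\mathbb Z[H^1(Y_0)]=R[T^{\pm1}]$, where $T$ corresponds to $S$. A $\mathrm{Spin}^c$ structure on $Y_0$ is *$\mu$-torsion* if its first Chern class vanishes on $\Gamma$.

**Labels.** We have $H_1(X)=\mathbb Z^{2g}\oplus\mathcal G$, where
$$\mathcal G=\langle \mu,m_1,\dots,m_n\mid p_\ell m_\ell=\mu\rangle,\qquad \lambda=q_0\mu-\sum q_\ell m_\ell .$$
The class $\lambda$ has order $d$. For $\xi=Q\mu+\sum r_\ell m_\ell\in\mathcal G$ put
$$\deg\xi=Q+\sum \frac{r_\ell}{p_\ell},\qquad \lceil\xi\rceil=Q+\sum\Bigl\lceil \frac{r_\ell}{p_\ell}\Bigr\rceil,\qquad S\ell(\xi)=2\deg\xi+\sum\Bigl(1-\frac1{p_\ell}\Bigr).$$
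For $x\in\mathbb Z$ put
$$\eta(x)=\lceil \xi+x\lambda\rceil=\deg\xi+\sum\Bigl\{\frac{q_\ell x-r_\ell}{p_\ell}\Bigr\}.$$
Define $F:\frac12\mathbb Z\to\mathbb Z$ by
$$F(0)=1,\qquad F(x)=F(x-1)+2\eta(x),\qquad F(x-\tfrac12)=F(x-1)+\eta(x)+g .$$
Summing $\eta$ over a period gives $F(x+d)=F(x)+d\,S\ell(\xi)$.

**Wells.** For odd $s$, a *run* at height $s$ is a maximal interval of $\frac12\mathbb Z$ on which $F\le s$. A *well* is a finite run. Let $\mathbb W(F)$ be the free abelian group on the wells, graded by height. The map $U$ sends a well at height $s$ to the sum of the wells at height $s-2$ inside it.

**The modules $\Omega$.** Let $t_1,\dots,t_{2g}$ be the basis of $\Gamma$ chosen in Lemma 4, and let $I\subset R$ be the augmentation ideal. Let $\Lambda$ be the exterior algebra over $R$ on $e_1,\dots,e_{2g}$. Let $V$ be the antiderivation with $Ve_i=t_i-1$, and put
$$\omega=\sum_{i=1}^g e_{2i-1}\wedge e_{2i},\qquad H=V(\omega)\wedge(\,\cdot\,),\qquad \Omega^g(k)=VH(\Lambda^k).$$
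Since $VH=-HV$, the module $\Omega^g(k)$ vanishes unless $1\le k\le 2g-1$.

**Theorem 1** ([F, Lemma 1.3 and Theorem 1.4]). *The group $\underline{HF}^+(Y_0,\mathfrak t)$ vanishes unless $\mathfrak t$ is $\mu$-torsion. With $S$ suitably oriented, there is a bijection $\theta$ from $\mathcal G/\mathbb Z\lambda$ to the $\mu$-torsion structures such that $\langle c_1(\theta(\xi)),S\rangle=-d\,S\ell(\xi)$. For a lift of the relative grading to $\mathbb Z$, there is an exact sequence of graded $R[T^{\pm1}][U]$-modules*
$$0\to \mathcal T\oplus\bigoplus_{x\in\mathbb Z}\Omega^g\bigl(g+\eta(x)\bigr)\to\underline{HF}^+(Y_0,\theta(\xi))\to\mathbb W(F)\to0 .$$

- *The $x$-th summand lies in degree $F(x-\frac12)-1$ and is killed by $U$.*
- *If $\theta(\xi)$ is torsion, equivalently if $F$ is bounded above, then $\mathcal T=\mathbb Z[U^{\pm1}]/U\mathbb Z[U]$ with lowest degree $2\lfloor\frac12\max F\rfloor$. Otherwise $\mathcal T=0$.*
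- *$\Gamma$ acts trivially on $\mathcal T$ and $\mathbb W(F)$. The element $T$ acts trivially on $\mathcal T$, and translates the wells and the index $x$ by $d$.*

Let $\mathcal N(D,i)$ be the number of integer solutions of
$$\sum i_\ell/p_\ell=i/d+D-g+1,\qquad 0\le i_\ell<p_\ell.$$
Orient $S$ either way. Let $\underline{HF}^+(Y_0,[-i])$ be the sum of the groups $\underline{HF}^+(Y_0,\mathfrak t)$ with $\langle c_1(\mathfrak t),S\rangle=2(g_S-1-i)$.

**Theorem 2** ([F, Theorem 1.1], and the isomorphisms of [F, Corollary 1.2]). *For $0\le i\le g_S-2$ there is an exact sequence of $R[T^{\pm1}]$-modules, split over $\mathbb Z$,*
$$0\to\bigoplus_k\Omega^g(k)^{\mathcal N(k-g,i)}\otimes\mathbb Z[T^{\pm1}]\to\underline{HF}^+(Y_0,[-i])\to\mathbb Z[T^{\pm1}]^{a_i}\to0,$$
*where*
$$a_i=\sum_D\max\Bigl\{0,-D,\Bigl\lfloor\frac{g-D+1}2\Bigr\rfloor\Bigr\}\,\mathcal N(D,i).$$
*For $i=0$ the middle module is free of rank one. For $i=1$ and $d>1$ it is free, and its rank is the Lefschetz number of the monodromy.*

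**Comparison with the printed statement.** Three details differ from [F].

1. Fink starts $\mathcal T$ at the least even upper bound of $F$. This is too large by $2$ when $\max F$ is odd. For zero surgery on the right-handed trefoil, $F(0),\dots,F(6)=1,3,3,3,3,3,1$, and the wells lie in degree $1$. The usual mapping cone, in which both maps are $U$, starts the tower in degree $2$ rather than $4$.
2. Fink describes $O_\ell$ with coefficient $-p_\ell/q_\ell$. In the conventions of [OS5], his function $\eta$ belongs to $+p_\ell/q_\ell$. We allow $q_\ell$ of either sign, so both orientations are covered.
3. The ends of a well may be half-integers, as they are in Fink's examples.

## 2. Earlier proofs, and what is new

The only previous proof I know is Fink's. It follows the method that Ozsváth and Szabó [OS5] used for Seifert manifolds with even $b_1$, where wells were introduced. Fink proves a twisted surgery exact sequence by counting rectangles and pentagons. He combines it with a large surgery formula, Chern class estimates and a truncation argument to get a mapping cone. He then computes its homology case by case.

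Twisted zero-surgery formulas for null-homologous knots appear in [LR] and [N], also by way of exact sequences. An extension to rationally null-homologous knots is sketched over $\mathbb F_2$ in [LR]. The simplest earlier proof of a general surgery formula that I know is Zemke's [Z]. It avoids large surgeries and truncation by proving a new exact triangle for Lagrangians with local systems of infinite rank. It is stated over $\mathbb F_2$ with completed coefficients.

The present proof is new in three respects.

- The mapping cone is the Floer complex of a single diagram. Its two maps are never computed. Moving the basepoint makes the complex acyclic, and this forces the quasi-isomorphisms we need.
- One Mayer–Vietoris sequence replaces the case analysis of [F, §8.1].
- The modules $\Omega^g(k)$, left undetermined in [F], are given explicitly.

Winding up and back down comes from the Euler characteristic computation in [OS2, §5]. A similar picture appears in the immersed curve interpretation of the mapping cone [H]. Step 3 below adapts the small triangle argument of [OS3, §4] and [R].

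**Background used.** We use the foundations of twisted Floer homology, knot Floer homology and triangle maps [OS1, OS2, OS3, OS5]. Changing coherent orientations twists the module structure by a sign character. As in [OS2, §10], we choose them so that $H^1$ acts on $\underline{HF}^\infty\cong\mathbb Z[U^{\pm1}]$ without signs. We also use four standard facts, and no result of [F].

**(a) Index formula** [L, Corollary 4.10]. A domain $D$ from $a$ to $b$ has $\operatorname{ind}D=\hat\chi(D)+n_a(D)+n_b(D)$, where $\hat\chi$ is the Euler measure.

**(b) Adjunction** [OS2, Theorem 7.1], [OS4, Theorem 1.1]. If $|\langle c_1(\mathfrak t),z\rangle|$ exceeds the Thurston norm of some class $z$, then $\underline{\widehat{HF}}$, and hence $\underline{HF}^+$, vanishes in $\mathfrak t$.

**(c) Künneth formula** [OS3, Theorem 7.1], [OS5, §5]. The knot complex of a connected sum is filtered homotopy equivalent to the tensor product over $\mathbb Z[U^{\pm1}]$ of the complexes of the summands. Relative $\mathrm{Spin}^c$ structures add. The proof there is a triangle count, invertible by the area filtration. It applies with twisted coefficients: weight polygons by their $\alpha$-boundaries, treating parallel copies of an $\alpha$-curve alike, and the leading coefficients $\pm1$ become units.

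**(d) The Borromean knot** [JM, Lemma 9.9, genus one]. The twisted $\widehat{HFK}$ of $\mathcal B$ is free, of ranks $1,2,1$ in Alexander gradings $-1,0,1$. Its Maslov grading equals its Alexander grading.

## 3. The mapping cone from one diagram

In this section $K\subset Y$ is any knot with a longitude $\lambda$ of finite order $d$ in $H_1(X)$. Then $\mu$ has infinite order in $H_1(Y_0)=H_1(X)/\lambda$, and $H_2(Y_0)=\Gamma\oplus\mathbb ZS$ with $S\cdot\mu=\pm d$.

Relative $\mathrm{Spin}^c$ structures form a torsor over $H_1(X)$, and each generator $y$ of a knot diagram determines one, $s(y)$. The twisted knot complex $C(\xi)$ is free over $R$ on the triples $[y,i,j]$ with $s(y)+(i-j)\mu=\xi$.

**Proposition 3.** *Let $\xi$ lie over a torsion structure $\mathfrak s$ on $Y$. Put $C_x=C(\xi+x\lambda)$ and $A_x=C_x\{\max(i,j)\ge0\}$. There is a structure $\mathfrak t$ on $Y_0$, agreeing with $\mathfrak s$ on $X$, such that $\underline{CF}^+(Y_0,\mathfrak t)$ is the cone of a homogeneous $R[U]$-linear map*
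$$v+h:\bigoplus_{x\in\mathbb Z}A_x\to\bigoplus_{x\in\mathbb Z}B_x .$$
*Each of $v$ and $h$ is a projection followed by a quasi-isomorphism:*
$$v:A_x\to C_x\{i\ge0\}\xrightarrow{\ \simeq\ }B_{x-1},\qquad h:A_x\to C_x\{j\ge0\}\xrightarrow{\ \simeq\ }B_x .$$
*The element $T$ acts by $x\mapsto x+d$. On any finite set of $\xi$, the assignment $\xi\mapsto\mathfrak t$ can be taken to be affine over $H_1(X)\to H_1(Y_0)$.*

### The diagram

Take a weakly admissible knot diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ of genus $\nu$, with $\beta_\nu=\mu$ and one basepoint on each side of $\beta_\nu$. Draw $\lambda$ so that it meets $\beta_\nu$ once and misses the other $\beta$-curves.

Let $N$ be large and put $L=N+1$. Identify a thin neighborhood of $\beta_\nu$ with
$$Z=[-L,3L]\times\mathbb R/\mathbb Z,$$
with oriented coordinates $(u,\vartheta)$. Arrange that $\mu=\{u=0\}$ and $\lambda\cap Z=\{\vartheta=0\}$, each oriented by the increasing coordinate. Arrange that the $\alpha$-curves cross $Z$ horizontally at heights in $(0,\frac12)$. Put
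$$w_0=(0,\tfrac12),\qquad w_\pm=(\pm N,\tfrac12).$$
We take $w_-$ and $w_+$ as the knot basepoints defining $i$ and $j$.

Obtain $\gamma_\nu$ from $\lambda$ by replacing $\lambda\cap Z$ with the graph
$$\vartheta=L-|u-L|.$$
This curve ascends through $2L$ turns to a *peak* and then descends through $2L$ turns, so it is isotopic to $\lambda$. Let $\gamma_1,\dots,\gamma_{\nu-1}$ be small Hamiltonian translates of $\beta_1,\dots,\beta_{\nu-1}$. Then $(\Sigma,\boldsymbol\alpha,\boldsymbol\gamma,w_0)$ is a diagram for $Y_0$.

Mark a point on each $\alpha$-curve. Boundary multiplicities at these points embed $H_2(Y_0)$ as a direct summand of $\mathbb Z^\nu$. Choose a homomorphism $\mathbb Z^\nu\to\Gamma$ that is the identity on $\Gamma$ and kills $S$. Use it to weight every disk and triangle by an element of $\Gamma\subset R$.

### Step 1: generators and multiplicities

Let $y\in\mathbb T_\alpha\cap\mathbb T_\beta$ have its $\beta_\nu$-coordinate at height $\vartheta_y\in(0,\frac12)$. It gives generators $y_k^+$ and $y_k^-$ in $\mathbb T_\alpha\cap\mathbb T_\gamma$. Their $\gamma_\nu$-coordinates lie at height $k+\vartheta_y$ on the ascending and descending parts of the graph, respectively. Give both the *label* $s(y)+k\mu$.

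Join two such generators by $\alpha$-arcs and $\gamma$-arcs, keeping the $\gamma_\nu$-arc inside $Z$. The resulting loop represents the difference of their labels in $H_1(X)$. Hence the generators with labels in $\xi+\mathbb Z\lambda$ belong to one structure $\mathfrak t$, which depends affinely on $\xi$. Since $\lambda$ has finite order and $\mu$ has infinite order, their indices $k$ are bounded independently of $N$.

For large $N$, the structure $\mathfrak t$ has no other generators. Indeed, a generator whose $\gamma_\nu$-coordinate lies outside $Z$ differs from these by $\pm N\mu$ plus one of finitely many classes.

Let $\Theta\in\mathbb T_\gamma\cap\mathbb T_\beta$ be the top generator. There is the usual small triangle $\psi_0\in\pi_2(y_k^+,\Theta,y)$. It misses $w_\pm$ and has a unique holomorphic representative [OS3, §4]. It defines a $\mathrm{Spin}^c$ structure on the two-handle cobordism, so $\mathfrak t$ agrees with $\mathfrak s$ on $X$. In particular, $c_1(\mathfrak t)$ vanishes on $\Gamma$.

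Let $D$ be a domain from $a$ to $b$, both generators of $\mathfrak t$. The $\gamma_\nu$-part of $-\partial D$ is a path from $a$ to $b$. Define

- $c_+$ as the signed number of times this path passes the peak, counted positively when $u$ increases;
- $c_-$ as the signed number of times it traverses $\gamma_\nu\setminus Z$, counted positively in the opposite direction along $\gamma_\nu$.

Then
$$\operatorname{label}(b)-\operatorname{label}(a)=c_-\lambda,\qquad c_++c_-=\mathbf 1_{a\text{ has type }+}-\mathbf 1_{b\text{ has type }+}.\tag{1}$$
Put $\kappa_\pm(y_k^+)=\max(\pm k,0)$ and $\kappa_\pm(y_k^-)=0$. The horizontal segment from $w_0$ to $w_\pm$ crosses $N$ strands of $\gamma_\nu$ and no $\alpha$-curve. Adding the jumps of $D$ along it gives
$$n_{w_\pm}(D)=n_{w_0}(D)+Nc_\pm+\kappa_\pm(b)-\kappa_\pm(a).\tag{2}$$

The diagram is weakly admissible for each of $w_0,w_+,w_-$. A periodic domain with $c_\pm=0$ comes from the knot diagram. Any other has strictly monotone multiplicities at the points $(m,\frac12)$, $m=-L,\dots,L$.

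### Step 2: the complex is a cone

Write $O$ for any quantity bounded by a constant times $1+|c_-|$, where the constant is independent of $N$ and $D$. We claim that
$$\operatorname{ind}D=2n_{w_0}(D)+O.\tag{3}$$

The boundary $\partial D$ is the sum of three terms:

- the multiple $c_-\gamma_\nu$;
- a cycle of embedded arcs joining $a$ and $b$, with its $\gamma_\nu$-arc in $Z$;
- a combination of $\alpha_1,\dots,\alpha_\nu,\gamma_1,\dots,\gamma_{\nu-1}$.

The classes in $H_1(\Sigma)$ of $\gamma_\nu$ and of that cycle do not depend on $N$. So the coefficients of the combination solve a fixed integer linear system with right-hand side $O$. The homogeneous solutions are the periodic domains from $\Gamma$, which do not change $\operatorname{ind}D-2n_{w_0}(D)$. We may therefore assume that all multiplicities of $\partial D$ are $O$.

The part of the diagram outside $Z$ is connected and independent of $N$. There $D$ has multiplicity $m+O$, for a single integer $m$.

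Near the $\gamma_\nu$-coordinates of $a$ and $b$, the multiplicity is $n_{w_0}(D)+O$. Indeed, these coordinates lie a bounded distance from $w_0$ or from $(2L,\frac12)$. Between those two points the ascending strands contribute $Lc_++O$, and the descending strands contribute $-Lc_++O$.

All regions inside $Z$ are rectangles, except for a bigon at the peak and an adjacent hexagon. These two have opposite Euler measures, and their multiplicities differ by $c_+$. Hence
$$\hat\chi(D)=(2-2\nu)m+O,\qquad n_a(D)+n_b(D)=2(\nu-1)m+2n_{w_0}(D)+O.$$
Now (a) gives (3). Applied to periodic domains, (2) and (3) also show that the diagram is strongly $\mathfrak t$-admissible for large $N$.

Suppose that $D\ge0$ has index one. By (2) and (3),
$$0\le n_{w_\pm}(D)=Nc_\pm+O.$$
Since $|c_++c_-|\le1$, this forces $c_+\ge0$ and $c_-\ge0$ when $N$ is large. By (1),
$$(c_+,c_-)=(0,0),\quad(1,0)\quad\text{or}\quad(0,1).$$
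Write $\partial=\partial_0+v+h$ accordingly. The term $\partial_0$ preserves type, while $v$ and $h$ go from type $+$ to type $-$.

Orient $S$ so that its periodic domain has $c_-=d$. Then $\underline{CF}^\infty(Y_0,\mathfrak t)$ is free over $R$ on the triples $[a,\rho,x]$, where $\rho,x\in\mathbb Z$ and $a$ has label $\xi+x\lambda$. A disk lowers $\rho$ by $n_{w_0}$ and raises $x$ by $c_-$. The element $T$ adds $d$ to $x$.

Let $A_x^\infty$ be spanned by the triples of type $+$ with last entry $x$. Let $B_x^\infty$ be spanned by those of type $-$ with last entry $x+1$. The complex is then the cone of $v+h$, where
$$v:A_x^\infty\to B_{x-1}^\infty,\qquad h:A_x^\infty\to B_x^\infty.$$

Define $i=\rho-\kappa_-(a)$ and $j=\rho-\kappa_+(a)$, so that $\rho=\max(i,j)$. On $y_k^+$ we have $i-j=k$, and on $y_k^-$ we have $i=j=\rho$. Equation (2) says that
$$D\text{ lowers } i \text{ by } n_{w_-}(D)-Nc_-,\qquad D\text{ lowers } j\text{ by } n_{w_+}(D)-Nc_+.\tag{4}$$
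So $\partial_0+v$ does not raise $i$, and $\partial_0+h$ does not raise $j$. Put $B_x=B_x^\infty\{\rho\ge0\}$. In $\underline{CF}^+$, the maps $v$ and $h$ therefore factor through
$$A_x^\infty\{i\ge0\}\to B_{x-1},\qquad A_x^\infty\{j\ge0\}\to B_x.\tag{5}$$

### Step 3: $A_x^\infty$ is the knot complex

Call $\psi\in\pi_2(y_k^+,\Theta,y')$ *short* if its $\gamma_\nu$-side lies in the ascending part of the graph. Such a class has the form
$$\psi=\psi_0+\phi+P,$$
where $\phi\in\pi_2(y,y')$ and $P$ is a thin $(\boldsymbol\gamma,\boldsymbol\beta)$-periodic domain. The classes $\psi$ and $\phi$ have the same index and the same multiplicities at $w_\pm$. Because $\mathfrak s$ and $[K]$ are torsion, these multiplicities are determined by $y$, $y'$ and the index. In particular, they do not depend on $N$.

Moreover, $\psi\ge0$ implies $\phi\ge0$, since each region of the knot diagram contains a point outside the supports of $\psi_0$ and $P$. By admissibility, there are finitely many nonnegative short classes of each index.

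Define $\Psi:A_x^\infty\to C_x$ by the weighted count of short holomorphic triangles of index zero. A triangle $\psi$ sends the generator $y_k^+$ at level $(i,j)$ to
$$[y',\,i-n_{w_-}(\psi),\,j-n_{w_+}(\psi)].$$

Consider the ends of the moduli spaces of short triangles of index one. A disk with $c_\pm=1$ cannot break off, because its multiplicity at $w_\pm$ is too large by (2). The $(\boldsymbol\gamma,\boldsymbol\beta)$-disks cancel, because $\Theta$ is a cycle and $w_\pm$ lie in one region of that diagram. The remaining ends show that $\Psi$ is a chain map for $\partial_0$.

The only nonnegative short class with $\phi=0$ is $\psi_0$, and it contributes a unit. Every other term of $\Psi$ gives a nonzero $\phi\ge0$ of index zero from $y$ to $y'$. Such classes cannot form a cycle, since their sum would be a nonzero, nonnegative periodic domain missing the basepoints. Thus $\Psi$ is triangular with unit diagonal. It is an isomorphism of bifiltered, relatively graded complexes.

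### Step 4: move the basepoint

Use the same $(\boldsymbol\alpha,\boldsymbol\gamma)$-diagram and the same generators, but take $w_-$ as the basepoint. The generators now represent a structure $\mathfrak t_-$. Apply (2) and (3) to a periodic domain $P_S$ representing $S$:
$$\langle c_1(\mathfrak t_-),S\rangle=\operatorname{ind}P_S-2n_{w_-}(P_S)=-2dN+O.$$
For large $N$, fact (b) shows that $\underline{\widehat{CF}}(Y_0,\mathfrak t_-)$ is acyclic.

This complex counts disks with $n_{w_-}=0$. By (2), none of them contributes to $h$. By (4), they are exactly the terms of $\partial_0+v$ that preserve $i$. So the complex is the direct sum of the cones of the maps
$$v:A_x^\infty\{i=0\}\to B^\infty_{x-1}\{\rho=0\}.$$
Each of these maps is therefore a quasi-isomorphism. By $U$-equivariance, the five lemma and a direct limit, so is the first map in (5). The basepoint $w_+$ gives the second.

It remains to check signs. In Step 3 we orient triangles compatibly with the coherent orientation for $Y_0$ [OS1, §8]. This induces a coherent orientation for $C_x$, for which $\Gamma$ acts on $H_*(C_x)$ by some sign character. By (5) in high degrees, $v$ and $h$ are quasi-isomorphisms on the $\infty$-complexes. So the character is independent of $x$ and gives the action of $\Gamma$ on $\underline{HF}^\infty(Y_0,\mathfrak t)$. It is therefore trivial, and $C_x$ has its standard orientation. This proves Proposition 3. ∎

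## 4. The knot complex

Return to the knot of §1. Its relative structures lying over torsion structures of $Y$ form a torsor over $\mathcal G$.

Both $(\Lambda,V)$ and $(\Lambda,H)$ are Koszul complexes of regular sequences generating $I$. Each has homology $R/I=\mathbb Z$, located in $\Lambda^0$ for $V$ and in $\Lambda^{2g}$ for $H$.

**Lemma 4.** *For a suitable origin of this torsor and basis of $\Gamma$, the complex $C(\xi)$ is filtered homotopy equivalent to*
$$\bigl(\Lambda\otimes\mathbb Z[U^{\pm1}],\ V+UH\bigr).$$
*Here $U^{-i}\Lambda^m$ lies at $(i,j)=(i,\ i+m-g-\lceil\xi\rceil)$, and the degree is $i+j$ plus a constant.*

*Proof.* First take $K=\mathcal B$. Since the groups in (d) are free, we can cancel the part of the differential that preserves $(i,j)$. This leaves free modules $M_0,M_1,M_2$ of ranks $1,2,1$. For degree reasons the differential is $V'+UH'$, where $V':M_m\to M_{m-1}$ and $H':M_m\to M_{m+1}$ anticommute.

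Each of $V'$ and $H'$ computes $\underline{\widehat{HF}}(\#^2S^1\times S^2)=\mathbb Z$. This module has projective dimension two, so both complexes are free resolutions of it. Anticommutation gives
$$H'M_0\subset\ker(V'|_{M_1})=V'M_2\subset\ker(H'|_{M_1})=H'M_0 .$$
Choose generators $z_0\in M_0$ and $z_2\in M_2$ with $H'z_0=V'z_2$.

Extend $1\mapsto z_0$ to an equivalence of resolutions $(\Lambda,V)\to(M,V')$, and write $\omega\mapsto rz_2$. It induces an isomorphism on $\operatorname{Ext}^2_R(\mathbb Z,R)=R/I$, so $r\equiv\pm1\pmod I$. A homotopy $\Lambda^1\to M_2$ changes $r$ by an arbitrary element of $I$. Interchanging the indices $1,2$ changes its sign. So we may take $r=1$.

The equivalence is now an isomorphism, by the five lemma. Under it $H'(1)=V\omega=H(1)$. On $\Lambda^1$ we have $VH'=-H'V=-HV=VH$. Since $V$ is injective on $\Lambda^2$, it follows that $H'=H$.

The knot $O_\ell$ has a genus one diagram with $p_\ell$ generators and no differential. Consecutive generators along the meridian differ by $m_\ell$. Choose the origin so that their structures are $0,-m_\ell,\dots,-(p_\ell-1)m_\ell$. Then $C(rm_\ell)$ has one generator over $\mathbb Z[U^{\pm1}]$, with $i-j=\lceil r/p_\ell\rceil$.

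The lemma now follows from (c). ∎

In particular, our $\Omega^g(k)$ is the module of [F, Definition 8.5].

## 5. Proof of Theorem 1

The group $\Gamma$ is spanned by vertical tori, so (b) gives the vanishing statement. Now fix $\xi\in\mathcal G$ and apply Proposition 3 and Lemma 4.

### Gradings and $\mathrm{Spin}^c$ structures

Write the degree on $C_x$ as $i+j+f_x$. Each column of $C_x$ has homology $\mathbb Z$, and these groups lie in degrees of one parity. The same holds for rows. Hence $H_*(C_x)=\mathbb Z[U^{\pm1}]$ maps onto both $H_*(C_x\{i\ge0\})$ and $H_*(C_x\{j\ge0\})$. These are towers, with lowest degrees
$$f_x-g-\eta(x)\qquad\text{and}\qquad f_x-g+\eta(x).$$

Both $C_x\{j\ge0\}$ and $C_{x+1}\{i\ge0\}$ map quasi-isomorphically to $B_x$, by maps of degree $-1$. Therefore $f_{x+1}-f_x=\eta(x)+\eta(x+1)$, and we may normalize so that $f_x=F(x-\frac12)$. The two towers then start in the odd degrees $F(x-1)$ and $F(x)$.

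It follows that $T$ has degree $d\,S\ell(\xi)$. By the definition of the twisted grading, its degree is also $-\langle c_1(\mathfrak t),S\rangle$.

A structure on $Y_0$ is determined by its restriction to $X$ and by this evaluation. Indeed, the kernel of $H^2(Y_0)\to H^2(X)$ is generated by $\mathrm{PD}[\mu]$, and $\mu\cdot S\neq0$. So $\theta(\xi)=\mathfrak t$ is independent of the diagram. By Proposition 3 it is affine, so it is a bijection from $\mathcal G/\mathbb Z\lambda$ onto the $\mu$-torsion structures. The structure $\theta(\xi)$ is torsion exactly when $S\ell(\xi)=0$, that is, when $F$ is bounded above.

### The homology of $A_x$

Fix $x$, and write $C=C_x$, $f=f_x$ and $k=g+\eta(x)$. The module at $(i,j)=(0,0)$ is $\Lambda^k$. Since $A_x$ agrees with $C$ in degrees at least $f-1$,
$$H_s(A_x)=H_s(C)\qquad(s\ge f).\tag{6}$$

For lower degrees use the Mayer–Vietoris sequence
$$0\to A_x\to C\{i\ge0\}\oplus C\{j\ge0\}\to C\{\min(i,j)\ge0\}\to0.\tag{7}$$
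The last complex vanishes below degree $f$. Its homology in degree $f$ is
$$E_x=\Lambda^k/(V\Lambda^{k+1}+H\Lambda^{k-1}).$$
Hence the map
$$(v_*,h_*):H_s(A_x)\to H_{s-1}(B_{x-1})\oplus H_{s-1}(B_x)\qquad(s<f)\tag{8}$$
is onto, and it is injective unless $s=f-1$. In that degree its kernel is $\Omega_x=E_x/\operatorname{im}H_f(C)$, because $H_*(C)$ maps onto both towers.

A cycle of $C$ in degree $f$ is a sequence $z_m\in\Lambda^m$, $m\equiv k\pmod 2$, with $Hz_m+Vz_{m+2}=0$. It satisfies $VHz_k=0$. Conversely, suppose $VHz_k=0$. Exactness of $V$ gives $z_{k+2}$ with $Vz_{k+2}=-Hz_k$, and again $VHz_{k+2}=0$. Continue upward in this way, and downward using exactness of $H$. This extends $z_k$ to a cycle. Therefore
$$\Omega_x=\Lambda^k/\ker VH\cong\Omega^g(k).$$

### Wells

Fix an odd $s$. The group $H_{s-1}(B_x)$ is $\mathbb Z$ if $F(x)\le s$, and zero otherwise. Denote its generator by $[x]$, with $[x]=0$ in the second case. Choose the signs of the towers successively, so that the generator of $H_s(C_x)$ maps to $[x]-[x-1]$.

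By (6) and (8), the module $H_*(A_x)/\Omega_x$ vanishes in even degrees. In degree $s$ it has the following basis of *edges*.

- If $F(x-\frac12)\le s$, there is one edge, which maps to $[x]-[x-1]$.
- Otherwise there is an edge mapping to $-[x-1]$ if $F(x-1)\le s$, and an edge mapping to $[x]$ if $F(x)\le s$.

Thus, modulo the $\Omega_x$, the map $v_*+h_*$ is the boundary map of a disjoint union of paths. There is one path for each run at height $s$, with a half-open edge at each finite end. A finite run contributes $\mathbb Z$ to the kernel, generated by the sum of its edges. A half-infinite run contributes nothing. The whole line contributes $\mathbb Z$ to the cokernel.

By (6) and (8), $U$ sends an edge to the sum of the edges at height $s-2$ inside it. So the kernel is $\mathbb W(F)$. The cokernel is $\mathbb Z$ in degree $s-1$ for each odd $s\ge\sup F$, so it is $\mathcal T$.

The group $\Gamma$ acts trivially on both. The element $T$ acts by translation times one overall sign. That sign also appears in its action on $\underline{HF}^\infty$, so it is $+1$.

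The long exact sequence of the cone now gives a surjection $\underline{HF}^+(Y_0,\mathfrak t)\to\mathbb W(F)$. Its kernel is an extension of $\bigoplus_x\Omega_x$ by $\mathcal T$.

### This extension splits

The cone of $A_x\to B_{x-1}\oplus B_x$ is a subcomplex of $\underline{CF}^+$. By (7), its homology is $E_x$ in degree $f-1$ and zero below. So there is an $R[U]$-linear map $E_x\to\underline{HF}^+$ lifting $E_x\to\Omega_x$, where $U$ acts as zero on $E_x$. It suffices to split $E_x\to\Omega_x$ over $R$ for $x=1,\dots,d$, and then translate by $T$.

We may assume $0\le k\le 2g$. If $k$ is odd, then $f$ is even and $E_x=\Omega_x$. If $k$ is even, then $H_f(C)=\mathbb Z$ is generated by a power of $U$ times the cycle
$$\prod_{i=1}^g(1-U\,e_{2i-1}\wedge e_{2i}).$$
Take the coefficient of $e_1\wedge\dots\wedge e_k$ modulo $I$. Since $V\equiv H\equiv0\pmod I$, this defines an $R$-linear map $E_x\to\mathbb Z$. It sends the image of the cycle to $\pm1$. So $H_f(C)\to E_x$ is split injective, and $E_x\to\Omega_x$ splits. ∎

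## 6. Proof of Theorem 2

Theorem 1 holds for either orientation of $K$, and reversing $K$ reverses its orientation of $S$. So it suffices to treat the structures with $d\,S\ell(\xi)=2(g_S-1-i)>0$. This condition is equivalent to $\deg\xi=g-1-i/d$. Here $\mathcal T=0$, and $F(x)\to+\infty$ as $x\to+\infty$.

Choose one $\xi$ of this degree in each class modulo $\lambda$, and let $x$ range over a period. Then $\xi+x\lambda$ ranges once over all elements of $\mathcal G$ of this degree. Those with $\eta(x)=D$ have the form $D\mu-\sum i_\ell m_\ell$ with $0\le i_\ell<p_\ell$. There are $\mathcal N(D,i)$ of them. Each contributes one $T$-orbit of summands $\Omega^g(g+D)$.

Every run with a left end is finite, so we count wells by their left ends. The function $F$ is concave on $\{x-1,x-\frac12,x\}$. Hence one well at height $s$ starts at $x-\frac12$ or at $x$ exactly when
$$F(x)\le s<\max\{F(x-1),F(x-\tfrac12)\}=F(x)+\max\{-2D,\ g-D\}.$$
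Since $F(x)$ is odd, the number of such odd $s$ is $\max\{0,-D,\lfloor\frac{g-D+1}2\rfloor\}$. This gives the exact sequence. It splits over $\mathbb Z$ because its last term is free abelian.

Finally, suppose that $i=0$, or that $i=1$ and $d>1$. Then $\eta(x)\ge g-1$ for all $x$. The map $v_*:H_*(A_x)\to H_*(B_{x-1})$ is onto, with kernel $H_*(C_x\{i<0\le j\})$. By Lemma 4, this kernel is $R$ if $\eta(x)=g-1$, and zero otherwise.

We have $\underline{HF}^+=\ker(v_*+h_*)$, and the leftmost nonzero component of any of its elements lies in $\ker v_*$. Conversely, each element of $\ker v_*$ extends rightward to an element of $\underline{HF}^+$, because every $v_*$ is onto. The extension terminates because $F\to+\infty$. Extensions of the generators, chosen $T$-equivariantly, therefore form an $R$-basis.

So the module is free over $R[T^{\pm1}]$ of rank $\mathcal N(g-1,i)$. For $i=0$ this rank is $1$. For $i=1$ it is $\#\{\ell:p_\ell=d\}$, the number of fixed points of the monodromy. Each fixed point has index $+1$, so this is the Lefschetz number. ∎
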